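# Uniqueness of the Rotating Black Hole and Geometric Inequalities in New Massive Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract:** When its two vacua coincide, New Massive Gravity has a family of asymptotically anti-de Sitter rotating black holes with a hair parameter. Inequalities between mass, angular momentum and area have been checked on this family and conjectured for other solutions. We prove that the family contains every stationary axisymmetric black hole, extreme or not, that has a smooth conformal infinity and whose Ricci tensor has a fixed sign on the null vectors tangent to the symmetry orbits. The sign condition is unnecessary for static metrics and for Brown–Henneaux fall-off. The conjectured inequalities follow for the non-negative sign, and only the extreme BTZ black hole saturates the area–angular momentum inequality. We also construct non-stationary solutions of the constraint equations that satisfy the same sign condition and violate each of the inequalities.

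**Keywords:** New Massive Gravity, black hole uniqueness, geometric inequalities, extreme case

## 1. INTRODUCTION

The Kerr family has two roles in (3+1)-General Relativity. It describes black holes in equilibrium, and its extreme member saturates inequalities that remain valid for axisymmetric black holes far from equilibrium (Dain and Reiris, 2011; Dain, 2012).

In 2+1 dimensions the corresponding solution is the BTZ black hole (Bañados et al., 1992), which is rigid because the Einstein equations fix the whole curvature tensor. New Massive Gravity (NMG) has equations of fourth order and local degrees of freedom (Bergshoeff et al., 2009a), so this argument does not apply to it. For a special value of the couplings there are in fact black holes with a hair parameter $b$, both static and rotating (Bergshoeff et al., 2009b; Oliva et al., 2009; Giribet et al., 2009).

Aceña et al. (2017) showed that, for non-positive hair, the extreme member of this family has a cylindrical end and minimizes the horizon area $A$. Aceña et al. (2018) then obtained, on the same family,

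$$M\ge 0,\qquad |J|\le Ml,\qquad A\ge\pi\sqrt{8Gl|J|},\tag{1}$$

where $l$ is the anti-de Sitter (AdS) radius. They conjectured (1) for more general solutions and proposed studying it through the constraint equations.

To our knowledge, it has not been established whether the family exhausts even the static black holes with its asymptotics. The closest result is that of Ayón-Beato et al. (2014), who proved uniqueness among static metrics of Kerr–Schild form. The equations with two Killing vectors have been solved under particular ansätze (Clément, 2009a,b). The expansion at infinity has been studied order by order (Kwon et al., 2011; Cunliff, 2013; Corral et al., 2026).

In this paper we prove a uniqueness theorem for stationary axisymmetric black holes that allows rotation and degenerate horizons and uses no ansatz. It gives (1) for all such black holes that satisfy the null convergence condition along the symmetry orbits. We then show that (1) is false for general initial data.

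Section 2 presents the field equations and section 3 the known family. Section 4 states the uniqueness theorem and reduces the equations. Section 5 contains the proof and the inequalities. Section 6 treats non-stationary data, and section 7 gives the conclusions.

## 2. NEW MASSIVE GRAVITY

The Lagrangian of NMG is $\frac{1}{16\pi G}\left[R-2\lambda-m^{-2}\left(R_{\mu\nu}R^{\mu\nu}-\frac38R^2\right)\right]$. We write its field equations with the Schouten and Cotton tensors,

$$S_{\mu\nu}=R_{\mu\nu}-\tfrac14Rg_{\mu\nu},\qquad C_{\alpha\mu\nu}=\nabla_\alpha S_{\mu\nu}-\nabla_\mu S_{\alpha\nu}.$$

They read (see for instance Corral et al., 2026, section 3)

$$G_{\mu\nu}+\lambda g_{\mu\nu}-\frac1{m^2}\left[\nabla^\alpha C_{\alpha\mu\nu}-(\operatorname{adj}S)_{\mu\nu}\right]=0,\tag{2}$$

where $\operatorname{adj}S=S^2-(\operatorname{tr}S)S+\frac12[(\operatorname{tr}S)^2-\operatorname{tr}S^2]\,g$ is the adjugate matrix.

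We take $\lambda=m^2=-1/(2l^2)$, where the hairy black holes exist, and set $l=1$ in the calculations. Let $P=S+\frac12g$, which vanishes on AdS. Since $\operatorname{adj}P=\operatorname{adj}S+\frac12[(\operatorname{tr}S)g-S]+\frac14g$, Equation (2) becomes

$$2\left[\nabla^\alpha C_{\alpha\mu\nu}-(\operatorname{adj}P)_{\mu\nu}\right]=0.\tag{3}$$

On null vectors $P$ agrees with the Ricci tensor.

## 3. ROTATING BLACK HOLE

The rotating solution is a boost of the static one (Oliva et al., 2009):

$$ds^2=-f\,dT^2+\frac{dy^2}{f}+y^2d\Phi^2,\qquad f=\left(y+\frac b2\right)^2-c.\tag{4}$$

Here $T=t\cosh\chi-\phi\sinh\chi$, $\Phi=\phi\cosh\chi-t\sinh\chi$, and $\phi$ has period $2\pi$. The metric has $P=-\frac12by\,d\Phi^2$. It has a regular horizon at $y=y_+$ when

$$c\ge0,\qquad y_+=\sqrt c-\frac b2>0.\tag{5}$$

The variables of Aceña et al. (2017) are recovered from

$$a=\tanh2\chi,\quad \xi=\frac1{\cosh2\chi},\quad b=\hat b\,\xi,\quad c=\xi\left(\mu+\frac{\hat b^2}4\right),\quad y=\hat\sigma+\frac{\hat b}4(1-\xi).$$

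The charges that appear in (1) are those of Giribet et al. (2009) and Giribet and Leston (2010):

$$M=\frac c{4G}\cosh2\chi,\qquad J=\frac c{4G}\sinh2\chi.\tag{6}$$

The extreme limit $\xi\to0$, at fixed $M$ and $\hat b$, is

$$ds^2=\frac{dy^2}{y^2}+y^2(-dt^2+d\phi^2)+\left(2GM-\frac{\hat b\,y}2\right)(dt\mp d\phi)^2,\tag{7}$$

with $J=\pm M$. This is an AdS wave (Ayón-Beato et al., 2009). For $\hat b=0$ and $M>0$ it is the extreme BTZ black hole.

## 4. STATIONARY BLACK HOLES

### 4.1 Definition and uniqueness theorem

A stationary axisymmetric metric with timelike orbits can be written in Gaussian coordinates as

$$ds^2=d\rho^2+\gamma_{ab}(\rho)\,dx^adx^b,\qquad x^a=(t,\phi),\qquad \rho_0<\rho<\infty,\tag{8}$$

where $\gamma$ is Lorentzian and $\rho_0=-\infty$ is allowed. We call a smooth solution of (3) of this form a *stationary black hole* if it has the following two properties.

**(A)** With $x=e^{-\rho}$, the matrix $x^2\gamma$ is smooth in $x$ up to $x=0$, and

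$$x^2\gamma=\gamma_{(0)}\left(1+x\gamma_{(1)}+x^2\gamma_{(2)}+\dots\right),\qquad \gamma_{(0)}=-dt^2+d\phi^2.$$

**(B)** The end $\rho\to\rho_0$ is bounded by a null hypersurface $\mathcal H$, across which the metric, $\partial_t$ and $\partial_\phi$ extend smoothly. The two Killing vectors are tangent to $\mathcal H$ and linearly independent on it.

Condition (A) is the relaxed fall-off of the hairy solutions. Brown–Henneaux fall-off is the case $\gamma_{(1)}=0$. Condition (B) places no restriction on the surface gravity.

**Theorem 1.** *For a stationary black hole the following are equivalent.*

*(i) Either $R_{\mu\nu}\ell^\mu\ell^\nu\ge0$ for all null vectors $\ell$ tangent to the orbits, or $R_{\mu\nu}\ell^\mu\ell^\nu\le0$ for all of them.*

*(ii) The matrices $\gamma_{(1)}$ and $\gamma_{(2)}$ commute.*

*(iii) The metric is (4) with parameters satisfying (5), or it is the extreme BTZ black hole.*

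Condition (ii) is automatic when $\gamma$ is diagonal and when $\gamma_{(1)}=0$. Thus, with no sign condition, every static black hole in this class is of the form (4), and every one with Brown–Henneaux fall-off is BTZ.

The expression for $P$ in section 3 shows that (iii) implies (i). The other two implications are proved in section 5.

### 4.2 Reduced field equations

Let $H=\frac12\gamma^{-1}\gamma'$, where a prime denotes $d/d\rho$. The isometry $x^a\to-x^a$ shows that $P$ consists of $q=P_{\rho\rho}$ and a tangential endomorphism $\mathsf P$. Define $Z$ by $C_{\rho ab}=\gamma(Z\partial_a,\partial_b)$. The cyclic identity gives the remaining components, $C_{ab\rho}=C_{\rho ba}-C_{\rho ab}$.

The Riccati equation, the Gauss equation, the definition of $C$ and the Bianchi identity give, respectively,

$$\nabla_\rho H+H^2=1-q-\mathsf P,\quad \det H=1-\operatorname{tr}\mathsf P,\quad Z=\nabla_\rho\mathsf P+(\mathsf P-q)H,\quad \operatorname{tr}Z=0.\tag{9}$$

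Using $\nabla_a\partial_\rho=H\partial_a$ and $\nabla_a\partial_b=-H_{ab}\partial_\rho$, Equation (3) becomes

$$\operatorname{tr}(HZ)=\det\mathsf P,\qquad \nabla_\rho Z+(\operatorname{tr}H)Z-ZH+H(Z-Z^*)=q\operatorname{adj}\mathsf P,\tag{10}$$

where $Z^*$ is the adjoint with respect to $\gamma$.

Choose null vectors $\ell_\pm$ tangent to the orbits and parallel along $\partial_\rho$, with $g(\ell_+,\ell_-)=-1$. In this frame taking the adjoint exchanges the diagonal entries, so

$$H=\begin{pmatrix}h&h_+\\h_-&h\end{pmatrix},\qquad \mathsf P=\begin{pmatrix}p&p_+\\p_-&p\end{pmatrix},\qquad Z=\begin{pmatrix}w&z_+\\z_-&-w\end{pmatrix}.$$

Here $p_\pm=-R_{\mu\nu}\ell_\mp^\mu\ell_\mp^\nu$.

Put $D=\sqrt{-\det\gamma}$, so that $D'=2hD$, and define

$$d_k\varphi=\varphi'+kh\varphi=D^{-k/2}(D^{k/2}\varphi)'.$$

These operators satisfy $d_{j+k}(\varphi\psi)=\psi\,d_j\varphi+\varphi\,d_k\psi$. We also need the boost-invariant combinations

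$$\begin{aligned}
&N=h_+h_-,&&s=\tfrac12(p_+h_-+p_-h_+),&&\Gamma=z_+z_-,\\
&\Sigma=z_+h_-+z_-h_+,&&\Delta=z_+h_--z_-h_+,\\
&\Theta=z_+p_-+z_-p_+,&&\Xi=z_+p_--z_-p_+.
\end{aligned}$$

The components of (9) are

$$h^2-N=1-2p,\qquad h'=p-q-2N,\qquad d_2h_\pm=-p_\pm,\tag{11}$$

$$d_1p_\pm=z_\pm-(p-q)h_\pm,\qquad d_1p=hq-s,\qquad 2w=p_+h_--p_-h_+.\tag{12}$$

Equation (10) gives

$$d_1z_\pm=\pm3wh_\pm-qp_\pm,\tag{13}$$

$$\Sigma=p^2-p_+p_-=-2pq.\tag{14}$$

The function $q$ is determined only through (14), so the system is singular where $p=0$. We do not assume that $p$ is non-zero.

### 4.3 Identities

Applying the product rule to (11)–(13) gives a closed linear system,

$$d_3w=\tfrac12\Delta,\qquad d_3\Delta=(6N-2q)w-\Xi,\qquad d_2\Xi=6sw-(p-q)\Delta.\tag{15}$$

With the help of (14) it also gives

$$d_3\Sigma=-\Theta-2qs,\tag{16}$$

$$d_2\Theta=2\Gamma-6w^2-6pq^2,\tag{17}$$

and $d_2\Gamma=-3w\Delta-q\Theta$. Equation (17) is the divergence of $C^{\alpha\mu\nu}P_{\mu\nu}$. Identities of this type give rigidity for the same curvature functional in Riemannian signature (Gursky and Viaclovsky, 2001). Here the right-hand side has no sign, and a further identity is required.

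Since $d_2h=2-3p-q$ by (11), we have

$$\begin{aligned}
d_4(\Gamma+3w^2)&=2h\Gamma-6hw^2-q\Theta,\\
d_4(h\Theta)&=2h\Gamma-6hw^2-6hpq^2+(2-3p-q)\Theta,\\
d_4(p\Sigma)&=-2hpq^2-p\Theta.
\end{aligned}$$

Combining these three lines,

$$(D^2\Psi)'=-2D^2\Theta,\qquad \Psi:=\Gamma+3w^2-h\Theta+3p\Sigma.\tag{18}$$

This is the identity that connects infinity with the horizon.

## 5. ANALYSIS OF THE NON-EXTREME AND EXTREME STATIONARY BLACK HOLES

### 5.1 Behaviour at infinity

By (A), the frame $\ell_\pm/x$ and all the entries of $H$, $P$ and $Z$ are smooth in $x$. Also $h=1+O(x)$, $h_\pm=O(x)$ and $x^2D\to1$. We write $\varphi_{[j]}$ for the coefficient of $x^j$ in $\varphi$.

We have $d_kx^j=(k-j)x^j+O(x^{j+1})$. This gives a rule that we use repeatedly. If $\varphi=O(x^{k+1})$ and $d_k\varphi=O(x^j)$ with $j>k$, then $\varphi=O(x^j)$ and $(k-j)\varphi_{[j]}=(d_k\varphi)_{[j]}$.

From (11) we get $p=O(x)$, $q=O(x^2)$ and $p_\pm=-h_\pm+O(x^2)$. From (12) we then get $z_\pm=O(x^2)$ and

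$$w=Wx^3+O(x^4)$$

for some constant $W$. The commutator $[\mathsf P,H]$ equals $2w\operatorname{diag}(1,-1)$, and expanding (9) shows that it also equals $-\frac12x^3[\gamma_{(1)},\gamma_{(2)}]+O(x^4)$. Therefore condition (ii) is equivalent to $W=0$.

Equation (13) improves the estimate to $z_\pm=O(x^3)$, so $\Sigma$ and $\Theta$ are $O(x^4)$. As $-6pq^2=3q\Sigma$, Equation (17) gives $\Theta=O(x^6)$. We also note that if $p_{[1]}=0$, then $p_+p_-=O(x^4)$ by (14), and hence $s=O(x^3)$.

Suppose that $q_{[2]}\neq0$. Then (14) forces $p_{[1]}=0$, and (16) gives $\Sigma=O(x^5)$. But (12) gives $p_{[2]}=-q_{[2]}$, so $\Sigma_{[4]}=2q_{[2]}^2\neq0$. This contradiction shows that $q=O(x^3)$. Using (13) and (17) once more,

$$z_\pm=O(x^4),\qquad \Sigma=O(x^5),\qquad \Theta=\tfrac32W^2x^6+O(x^7),\qquad \Psi=O(x^6).\tag{19}$$

It remains to find the leading term of $\Sigma$.

If $p_{[1]}\neq0$, then (14) gives $q=O(x^4)$ and (16) gives $\Sigma=O(x^6)$. Hence $q=O(x^5)$, and (16) gives $\Sigma_{[6]}=\frac12W^2$.

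If $p_{[1]}=0$, then (12) gives $p=O(x^3)$ and $2p_{[3]}=s_{[3]}-q_{[3]}$. Thus $\Sigma=O(x^6)$, and Equations (14) and (16) read

$$\Sigma_{[6]}=q_{[3]}^2-q_{[3]}s_{[3]},\qquad 3\Sigma_{[6]}=\tfrac32W^2+2q_{[3]}s_{[3]}.$$

It follows that $5\Sigma_{[6]}=\frac32W^2+2q_{[3]}^2$.

We conclude that $D^2\Psi\to0$ at infinity, and that $\Sigma$ and $\Theta$ are both positive for large $\rho$ whenever $W\neq0$.

### 5.2 Event horizon

Up to sign, the vector $X=D\,\partial_\rho$ is the Hodge dual of $\partial_t\wedge\partial_\phi$. By (B) it extends smoothly to $\mathcal H$, where it is null and non-zero. In particular $D^2=g(X,X)\to0$. Moreover,

$$P^\alpha{}_\mu X^\mu=qX^\alpha,\qquad \epsilon^{\alpha\mu\nu}C_{\mu\nu\beta}X^\beta=\pm4wX^\alpha,\qquad C^{\alpha\mu\nu}P_{\mu\nu}=\frac\Theta DX^\alpha,$$

$$\operatorname{tr}P=2p+q,\qquad C_{\alpha\mu\nu}C^{\alpha\mu\nu}=4\Gamma-12w^2,\qquad \nabla_\alpha X^\alpha=4hD.$$

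All the left-hand sides are smooth at $\mathcal H$. Hence $q$, $w$, $\Theta/D$, $p$, $\Gamma$ and $hD$ stay bounded, and so do $\Sigma=-2pq$ and $h\Theta$. It follows that

$$D^2\Psi\to0\quad\text{as }\rho\to\rho_0,\tag{20}$$

whether or not the horizon is degenerate.

### 5.3 The sign condition

We now prove that (i) implies (ii). Assume (i) and suppose that $W\neq0$. By (i), $p_+p_-\ge0$.

The pair $(p_+,p_-)$ never vanishes. At a common zero both functions would have an extremum, and (12) would give $z_\pm=(p-q)h_\pm$ there. Then $w=\Delta=\Xi=0$ at that point, and (15) would force $w\equiv0$.

Consequently, wherever $\Theta=0$ the pair $(z_+,z_-)$ is a multiple of $(p_+,-p_-)$, and so

$$\Theta=0\ \Longrightarrow\ \Gamma\le0.\tag{21}$$

Let $(\rho_1,\infty)$ be the largest interval on which $\Sigma>0$ and $\Theta>0$. It is not empty, by section 5.1. On it, (18) gives

$$D^2\Psi=2\int_\rho^\infty D^2\Theta\,d\rho,$$

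which is positive and grows inwards. By (20) we must have $\rho_1>\rho_0$. Then $\Psi(\rho_1)>0$, and at least one of $\Theta$ and $\Sigma$ vanishes at $\rho_1$.

On the interval, (14) gives $0<-2pq\le p^2$. By continuity,

$$pq\le0,\qquad |q|\le\tfrac12|p|\qquad\text{at }\rho_1.\tag{22}$$

Suppose that $\Theta(\rho_1)=0$. Then $\Psi>0$ and (21) imply $w^2>2p^2q$ at $\rho_1$. If $q\ge0$, this and (22) give

$$w^2+pq^2>2p^2q-|p|q^2\ge0.$$

If $q<0$, then $p>0$ by (22), and again $w^2+pq^2>0$. In both cases (17) and (21) give $\Theta'(\rho_1)<0$. This is impossible, because $\Theta>0$ for $\rho>\rho_1$.

Hence $\Theta(\rho_1)>0$ and $\Sigma(\rho_1)=0$. Now (14) and (22) give $q(\rho_1)=0$, and (16) gives $\Sigma'(\rho_1)=-\Theta(\rho_1)<0$, which is also impossible. Therefore $W=0$.

### 5.4 Solutions with $W=0$

We now prove that (ii) implies (iii). No sign condition is used in this subsection.

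Consider a system $\mathbf u'=(\mathsf L+O(x))\mathbf u$, where $\mathsf L$ is a constant triangular matrix with diagonal entries at least $-k$. Rescaling the components makes the off-diagonal entries small, so $|\mathbf u|'\ge-(k+\frac12)|\mathbf u|$ for large $\rho$. Thus a solution that is $O(x^{k+1})$ vanishes identically.

If $W=0$, then $w$, $\Delta$ and $\Xi$ are $O(x^4)$. Applying this remark to (15) gives $w=\Delta=\Xi=0$ everywhere. The pairs $(h_+,h_-)$, $(p_+,p_-)$ and $(z_+,z_-)$ are then parallel at each point. Moreover, the triples $(h_\pm,p_\pm,z_\pm)$ solve the same linear system for both signs, so one is a constant multiple of the other.

After a constant boost of the frame, and an exchange of $\ell_\pm$ if necessary, we can write

$$(h_+,p_+,z_+)=(\eta,\varpi,\zeta),\qquad (h_-,p_-,z_-)=\varepsilon\,(\eta,\varpi,\zeta),\qquad \varepsilon\in\{-1,0,1\}.$$

If both triples vanish we take $\varepsilon=0$. The equations become

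$$d_2\eta=-\varpi,\qquad d_1\varpi=\zeta-(p-q)\eta,\qquad d_1\zeta=-q\varpi,\tag{23}$$

$$\Sigma=2\varepsilon\eta\zeta=p^2-\varepsilon\varpi^2=-2pq.\tag{24}$$

If $\eta=O(x^3)$, the whole triple is $O(x^3)$, and it vanishes by the remark applied to (23). So for $\varepsilon\neq0$ the leading term of $\eta$ has order $x$ or $x^2$.

#### 5.4.1 $\varepsilon=-1$

Equations (11), (12) and (23) show that

$$Q=D\left[\zeta-h\varpi+(p-1)\eta\right]$$

is constant. It corresponds to a component of the conserved vector of Clément (2009a).

By (19) and (24), $p^2+\varpi^2=O(x^5)$. Hence $\varpi=O(x^3)$, $\eta=O(x^2)$ and $Q=-\eta_{[2]}\neq0$.

At the horizon, the quantities $\zeta^2=-\Gamma$, $p^2+\varpi^2=\Sigma$ and $h^2+\eta^2=1-2p$ are bounded while $D\to0$. This gives $Q=0$, so the case does not occur.

#### 5.4.2 $\varepsilon=0$

Equation (24) gives $p=0$, and (11) gives $h=1$ and $q=0$. From (19) and (23), $\zeta=0$, $\varpi$ is a multiple of $x$, and $\eta$ is a combination of $x$ and $x^2$.

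Since $H\ell_+=\ell_+$, the vector $V=\ell_+/x$ has constant coordinate components. It is therefore a multiple of $\partial_t\pm\partial_\phi$. Integrating $\gamma'=2\gamma H$ gives the metric (7) with $y=e^\rho$, for some real $M$ and $\hat b$.

Here $D=y^2$, so $\mathcal H$ lies at $y=0$. The tensor $P_{\mu\nu}$ is a non-zero constant times $\hat b\,y^{-3}V_\mu V_\nu$. Since $V$ does not vanish on $\mathcal H$, regularity requires $\hat b=0$.

The metric induced on a null hypersurface is positive semidefinite of rank one, so $M>0$. The solution is the extreme BTZ black hole.

#### 5.4.3 $\varepsilon=1$

Let $I$ be the largest interval reaching infinity on which $h>0$ and $\eta\neq0$. Equations (12), (23) and (24) give $d_2(p\zeta)=hq\zeta$, and therefore

$$\left[(Dp\zeta)^2\right]'=-D^2h\,\Sigma\,\zeta^2.$$

If $\Sigma<0$ at a point of $I$, then $(Dp\zeta)^2$ is positive there and increases for as long as $\Sigma<0$. In that case $\Sigma=2\eta\zeta$ can never return to zero, which contradicts $Dp\zeta\to0$ at infinity. So $\Sigma\ge0$ on $I$.

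It follows that $|\varpi|\le|p|$ and $|d_1\zeta|\le|pq|=|\eta||\zeta|$ on $I$. Since $\eta$ is integrable at infinity and $D^{1/2}\zeta\to0$, Gronwall's inequality gives $\zeta=0$ on $I$.

On any interval where $\zeta=0$ we have $p^2=\varpi^2$ and $pq=0$, and (12) gives

$$|d_2(p^2)|=2|\eta|\,p^2.\tag{25}$$

Thus $p$ vanishes either identically or nowhere on $I$.

In the first case $\varpi=q=0$, $h^2=1+\eta^2$, and $D\eta$ is a non-zero constant. Neither $h$ nor $\eta$ can reach zero, so $I$ is the whole exterior.

In the second case, the linear equation $d_1\zeta=\eta\varpi\zeta/p$ keeps $\zeta=0$ for as long as $p\neq0$, and (25) prevents $p$ from reaching zero.

In both cases $q=0$ and $\varpi=\pm p$ on the whole exterior, with a fixed sign. The matrix $H$ is diagonal in the parallel frame $\ell_+\pm\ell_-$, so its eigendirections are constant in the coordinates $x^a$. By (A),

$$\gamma=-U_1^2\,dT^2+U_2^2\,d\Phi^2,\qquad xU_i\to1,$$

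where $(T,\Phi)$ is a boost of $(t,\phi)$.

The eigenvalues of $\mathsf P$ are $0$ and $2p$. Call $U$ the factor $U_i$ in the direction with eigenvalue $0$, and call the other factor $y$. If $p\equiv0$, choose $U=U_1$. Equation (9) gives

$$U''=U,\qquad \frac{y''}y=1-2p=\frac{U'y'}{Uy}.$$

Hence $y'/U$ is constant, and it equals $1$ by (A). Then $U'=y+b/2$ and $U^2=(y+b/2)^2-c$ for constants $b$ and $c$, and $p=-b/(4y)$.

At $\mathcal H$ the limit of $\gamma$ is positive semidefinite of rank one. So $U_1\to0$ and $U_2$ has a positive limit. If $b\neq0$, the boundedness of $p$ excludes $y=U_1$. Thus $U=U_1$ and $y=U_2$ in every case, and the metric is (4) with (5). This completes the proof of Theorem 1.

### 5.5 Area and distance to the horizon

We restore $l$ and define

$$A_0(M,J)=2\pi l\sqrt G\left(\sqrt{M+J/l}+\sqrt{M-J/l}\right),$$

which is the area of the BTZ black hole with these charges.

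For the metric (4), Equation (6) gives $M\pm J/l=ce^{\pm2\chi}/(4G)\ge0$. Its horizon area is

$$A=2\pi y_+\cosh\chi=A_0(M,J)-\pi l^2b\cosh\chi.$$

The distance $\int dy/\sqrt f$ to the horizon diverges exactly when $c=0$. The extreme BTZ black hole has $|J|=Ml$, $A=A_0$ and a horizon at infinite distance.

Finally, $R_{\mu\nu}\ell^\mu\ell^\nu$ has the sign of $-b$, and $A_0^2\ge8\pi^2Gl^2M$ with equality only for $|J|=Ml$. Theorem 1 turns these facts about the family into a general statement.

**Theorem 2.** *A stationary black hole satisfying (i) or (ii) has $M\ge0$ and $|J|\le Ml$. The equality $|J|=Ml$ holds if and only if the horizon is a cylindrical end. If $R_{\mu\nu}\ell^\mu\ell^\nu\ge0$ on the null vectors tangent to the orbits, then*

$$A\ \ge\ A_0(M,J)\ \ge\ \pi\sqrt{8Gl|J|}.\tag{26}$$

*The first inequality is an equality only for BTZ, and both are equalities only for extreme BTZ. With the opposite sign, the Penrose-type inequality $A\le A_0(M,J)$ holds instead.*

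The metrics (7) with $\hat b<0$ also saturate (26), but by section 5.4.2 they have no regular horizon.

## 6. NON-STATIONARY BLACK HOLES

### 6.1 Constraint equations

Consider a spacelike slice with metric $d\sigma^2+r(\sigma)^2d\phi^2$, unit normal $e_0$, and frame $e_1=\partial_\sigma$, $e_2=\partial_\phi/r$. A dot denotes $d/d\sigma$, and $\theta=\dot r/r$.

Since (3) is of fourth order, the data consist of the metric, the second fundamental form $K_{ij}=g(\nabla_ie_0,e_j)$, and the tensors $P_{ij}$ and $C_{0ij}$. We take data with the usual $t$–$\phi$ reflection symmetry. Their independent components are

$$K_{12}=\tau,\qquad P_{11}=P_1,\qquad P_{22}=P_2,\qquad C_{012}=z.$$

The Gauss and Codazzi equations and the definition of $C$ give

$$\ddot r=r(1-P_1-P_2-\tau^2),\qquad \omega:=P_{02}=\dot\tau+2\theta\tau,\tag{27}$$

$$v:=C_{122}=\dot P_2+\theta(P_2-P_1)-\tau\omega,\qquad Y:=C_{120}=\dot\omega+\theta\omega-\tau(P_2-P_1).\tag{28}$$

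The algebraic identities of $C$ give $C_{100}=v$ and $C_{021}=z+Y$.

The $01$ component of (3) holds by symmetry. The $00$ and $02$ components are

$$\dot v+\theta v+\tau(2z+Y)+P_1P_2=0,\tag{29}$$

$$\dot z+2\theta z+\theta Y+\tau v-P_1\omega=0.\tag{30}$$

The trace of (3) fixes $P_{00}=(P_1P_2+\omega^2)/(P_1+P_2)$. The denominator will be positive in our examples.

By (27) and (28), the left-hand side of (30) equals $r^{-2}\,dj/d\sigma$, where

$$j=r^2\left[z+\theta\omega+(P_2-1)\tau\right].\tag{31}$$

This first integral is the Noether charge of $\partial_\phi$. With the normalization of (3), $|J|=|j|/(2G)$, in agreement with (6).

We write $\beta=rP_2$. The static slices of (4) have $\tau=z=P_1=0$, $\beta=-b/2$ and $\dot r^2=(r-\beta)^2-c$.

### 6.2 Data with negative mass

Massive gravitons and BTZ black holes are known to carry energies of opposite signs in NMG (Bergshoeff et al., 2009b). This suggests perturbing a black hole of small mass.

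Take $\tau=z=0$ and prescribe a compactly supported function $u=rv$. Equations (27)–(30) reduce to

$$P_1=-\frac{\dot u}\beta,\qquad \dot\beta=u+\dot rP_1,\qquad \ddot r=r-\beta-rP_1.\tag{32}$$

Define $c=(r-\beta)^2-\dot r^2+2u\dot r$. Then (32) gives $\dot c=2ru\dot u/\beta$. The constant values $c_0$ and $c_1$ of $c$ on the inner and outer sides of the support of $u$ therefore satisfy

$$c_1=c_0-\int u^2\,\frac{d}{d\sigma}\!\left(\frac r\beta\right)d\sigma.\tag{33}$$

For $\sigma\le0$ take the static data $\beta=\beta_0>0$ and $r=\beta_0+e^\sigma+\frac14c_0e^{-\sigma}$. Let $u=\delta\,u_0$, where $u_0\not\equiv0$ is smooth and supported in $(0,1)$.

For small $\delta$ and $c_0$, the solution of (32) exists on $[0,1]$ and depends continuously on these parameters. On that interval $\beta$, $\dot r$ and $d(r/\beta)/d\sigma$ are positive.

Fix such a $\delta\neq0$. By (33), $c_1<0$ when $c_0=0$, and hence also for small $c_0>0$. For $\sigma\ge1$ the data are exactly a static slice of (4) with $b<0$ and $M=c_1/(4G)<0$. On the inner side they end on the non-degenerate horizon at $e^\sigma=\sqrt{c_0}/2$.

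### 6.3 Data with arbitrary angular momentum

Given $A>0$ and any real $j$, choose $\beta_0,c_0>0$ with $2\pi(\beta_0+\sqrt{c_0})=A$. For $r\le L$ take the corresponding static slice, but with $z=j/r^2$. The constraints still hold, because $z$ drops out of (29) when $\tau=0$.

This Cotton tensor decays too slowly, so at large $r$ we transfer the angular momentum to $\tau$. Let $\psi$ be a smooth function of $r/L$ that equals $0$ for $r\le L$ and $1$ for $r\ge2L$. Set $v=0$ and $\tau=-j\psi/r^2$, and define $z$ by (31).

As unknown functions of $r$ we use $\beta$ and $c=(r-\beta)^2-\dot r^2$. With $\Omega=-jr^{-2}\,d\psi/dr$ we have $\omega=\dot r\,\Omega$ and

$$z=\frac{j(1-\psi)}{r^2}-\frac{\dot r^2\Omega}r-P_2\tau,\qquad Y=\ddot r\,\Omega+\dot r^2\left(\frac{d\Omega}{dr}+\frac\Omega r\right)-\tau(P_2-P_1).$$

Keep $(\beta,c)$ in a compact neighbourhood of $(\beta_0,c_0)$ on which $\beta>0$. All the following estimates are uniform for $r\ge L$ and $L$ large.

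We have $\tau=O(r^{-2})$, $z=O(r^{-2})$ and $\Omega=O(r^{-3})$. By (27), $Y$ is affine in $P_1$, with coefficients that are $O(r^{-2})$. Equation (29) is then a linear algebraic equation,

$$\left[\beta/r+O(r^{-4})\right]P_1=O(r^{-4}).$$

It determines $P_1=O(r^{-3})$ as a smooth function of $(r,\beta,c)$. The remaining equations, namely $v=0$ and the first of (27), become

$$\frac{d\beta}{dr}=P_1+r\tau\Omega,\qquad \frac{dc}{dr}=2\beta P_1+2r\tau^2-2r(r-\beta)\tau\Omega.\tag{34}$$

Both right-hand sides are $O(r^{-3})$. For large $L$ the solution therefore exists for all $r\ge L$ and stays within $O(L^{-2})$ of $(\beta_0,c_0)$.

For $r\ge2L$ the right-hand sides are rational in $r$. Thus (34) is a regular system in the variable $1/r$, and $\beta$ and $c$ are smooth at infinity. In that region

$$\dot r^2=r^2+br+O(1),\qquad K=O(r^{-2}),\qquad P=O(r^{-1}),\qquad C=O(r^{-3}),$$

with $b<0$. These rates are within those allowed by (A).

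### 6.4 Failure of the inequalities

In both constructions the inner boundary is minimal and marginally trapped. The circles outside it have positive outgoing null expansion $\theta$.

For $\delta$ small or $L$ large, $|P_1|$ and $|\omega|$ are everywhere much smaller than $P_2>0$. For the null vectors $\ell=e_0\pm e_2$ this gives

$$R_{\mu\nu}\ell^\mu\ell^\nu=P_{00}+P_2\pm2\omega>0,$$

which is the sign condition used in (26). We have proved the following.

**Theorem 3.** *There are smooth axisymmetric, asymptotically AdS solutions of the NMG constraint equations, bounded by an outermost minimal circle, with negative hair at infinity and $R_{\mu\nu}\ell^\mu\ell^\nu>0$ for $\ell=e_0\pm e_2$, of each of the following kinds:*

*(a) data with $J=0$ and $M<0$;*

*(b) data with any prescribed horizon area $A>0$ and any prescribed angular momentum $J$.*

*Hence each of the three inequalities in (1) fails for such data.*

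## 7. CONCLUSIONS

The rotating hairy black holes, together with extreme BTZ, are the only stationary axisymmetric black holes of NMG at the special point that have a smooth conformal infinity and satisfy a sign condition along the orbits. For static metrics and for Brown–Henneaux fall-off, uniqueness holds without that condition.

For the non-negative sign, the inequalities conjectured by Aceña et al. (2018) therefore hold on the whole class, in the stronger form (26). A cylindrical end appears exactly when $|J|=Ml$. Among regular black holes, only extreme BTZ attains the area–angular momentum bound.

The analogy with Kerr does not extend to initial data. The mass can be negative, and the Cotton tensor can carry any amount of angular momentum without changing the area of the horizon. Thus (1) cannot be deduced from the constraint equations, even under the same sign condition. We make no claim about the evolution of these data.

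We have not decided whether a stationary black hole can violate the equivalent conditions of Theorem 1. Such a solution would have to be non-static, have $[\gamma_{(1)},\gamma_{(2)}]\neq0$, and have a Ricci tensor that takes both signs on the null vectors tangent to the orbits. Logarithmic fall-off and black holes without axial symmetry are also outside our results.

## REFERENCES

Aceña, A., López, E. and Llerena, M. (2017). An extreme rotating black hole in New Massive Gravity theory. *Revista Politécnica* 39(1), 67. arXiv:1705.04359.

Aceña, A., López, E. and Llerena, M. (2018). Isoperimetric surfaces and area-angular momentum inequality in a rotating black hole in New Massive Gravity. *Phys. Rev. D* 97, 064043. arXiv:1710.01815.

Ayón-Beato, E., Giribet, G. and Hassaïne, M. (2009). Bending AdS waves with New Massive Gravity. *JHEP* 05, 029.

Ayón-Beato, E., Hassaïne, M. and Juárez-Aubry, M. M. (2014). Towards the uniqueness of Lifshitz black holes and solitons in New Massive Gravity. arXiv:1406.1588.

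Bañados, M., Teitelboim, C. and Zanelli, J. (1992). Black hole in three-dimensional spacetime. *Phys. Rev. Lett.* 69, 1849.

Bergshoeff, E., Hohm, O. and Townsend, P. (2009a). Massive gravity in three dimensions. *Phys. Rev. Lett.* 102, 201301.

Bergshoeff, E., Hohm, O. and Townsend, P. (2009b). More on massive 3D gravity. *Phys. Rev. D* 79, 124042.

Clément, G. (2009a). Warped AdS₃ black holes in new massive gravity. *Class. Quantum Grav.* 26, 105015.

Clément, G. (2009b). Black holes with a null Killing vector in three-dimensional massive gravity. *Class. Quantum Grav.* 26, 165002.

Corral, C., Olea, R. and Sanhueza, L. (2026). Extrinsic renormalization of New Massive Gravity. arXiv:2609.33690.

Cunliff, C. (2013). Non-Fefferman-Graham asymptotics and holographic renormalization in New Massive Gravity. arXiv:1301.1347.

Dain, S. (2012). Geometric inequalities for axially symmetric black holes. *Class. Quantum Grav.* 29, 073001.

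Dain, S. and Reiris, M. (2011). Area–angular-momentum inequality for axisymmetric black holes. *Phys. Rev. Lett.* 107, 051101.

Giribet, G. and Leston, M. (2010). Boundary stress tensor and counterterms for weakened AdS₃ asymptotic in New Massive Gravity. *JHEP* 09, 070.

Giribet, G., Oliva, J., Tempo, D. and Troncoso, R. (2009). Microscopic entropy of the three-dimensional rotating black hole of BHT massive gravity. *Phys. Rev. D* 80, 124046.

Gursky, M. and Viaclovsky, J. (2001). A new variational characterization of three-dimensional space forms. *Invent. Math.* 145, 251.

Kwon, Y., Nam, S., Park, J.-D. and Yi, S.-H. (2011). Holographic renormalization and stress tensors in New Massive Gravity. arXiv:1106.4609.

Oliva, J., Tempo, D. and Troncoso, R. (2009). Three-dimensional black holes, gravitational solitons, kinks and wormholes for BHT massive gravity. *JHEP* 07, 011.
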